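# The approach of Yang–Mills theory on a strip to two dimensional QCD at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure gauge $QCD_3$ on a periodic strip tends to pure $QCD_2$ as the width vanishes, with corrections that fall only as inverse powers of a logarithm. We compute these corrections at two loops for any simple gauge group. We obtain the string tension in every representation, the first violation of Casimir scaling, and four further orders in the glueball masses. We also extend the calculation to four dimensions on a small torus.

## 1 Introduction

Two dimensional QCD has served as a solvable model of confinement ever since 't Hooft's work [1]. Ferrando and Jaramillo [2] related it to $QCD_3$ by giving one direction a finite periodic width $L$ (the strip). They found that the zero mode of the transverse gluon, an adjoint scalar $\phi$, acquires a squared mass proportional to $\ln(1/\epsilon^2)$, where $\epsilon=g_3L^{1/2}$. Pure $QCD_2$ is therefore left at $\epsilon=0$. At small $\epsilon$ the lightest glueballs are Airy levels of two slow scalars. Their formulas have leading logarithmic accuracy and build on D'Hoker's study of the equivalent thermal problem [3].

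Later work on this regime has been mainly numerical [4]. Relativistic corrections to Airy levels are known for the two-body equations of large $N$ $QCD_2$ [5, 6]. Those equations omit pair creation, which large $N$ does not suppress for adjoint matter. To our knowledge, neither the string tension nor the spectrum on the strip has been obtained beyond one loop.

Here we carry both to two loops. All logarithms of the width combine into one parameter $\alpha\simeq2/\ln(1/\epsilon^2)$, defined in Eq. (8). We find:

- the string tension through order $\alpha^2$, Eq. (14);
- the first violation of Casimir scaling, at order $\alpha^3$, and with it the $k$-string ratios, Eq. (15);
- the glueball masses through relative order $\alpha^{7/3}$, Eq. (28), where [2] has the orders $\alpha^0$ and $\alpha^{2/3}$;
- in four dimensions, the scalar masses and two-loop tension for a torus of any shape, and the glueball masses for square and hexagonal tori.

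These are asymptotic expansions, derived by perturbation theory with errors estimated by power counting. We do not claim a rigorous construction, and we regard the one-loop results on the strip as known. The strategy of correcting a two-body equation through its mass and tension comes from Ising field theory [7]. The analogue of our coupling renormalization in one more dimension is given in [8].

## 2 The reduced gauge theory on the strip

Take a compact, simple, simply connected gauge group, with quadratic Casimirs $C_R$ and with $C_A=N$ for $SU(N)$. Put $g^2=g_3^2/L$ and $\lambda=g^2C_A$.

The vacua have a central Polyakov loop and are equivalent, so we expand about the trivial one. Integrating out the non-zero modes leaves

$$
{\cal L}=\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+\tfrac12(D_\mu\phi)^2+\tfrac12m_0^2\phi^2 . \tag{1}
$$

Transverse reflection forbids odd powers of $\phi$. All other operators are suppressed by $\lambda L^2=C_A\epsilon^2$, up to logarithms [4]. Such corrections are smaller than any power of $\alpha$, and we drop them.

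We use light-cone gauge and integrate minus components of momenta by residues. The gluon propagator is $1/(k^+)^2$, with a cutoff $|k^+|>\delta$. Poles in $\delta$ cancel in color singlets [1], and "fp" denotes the finite part that remains.

Eliminating the gluon leaves a quartic vertex, which we normalize like $\lambda_4$ in $\lambda_4\phi^4/4!$. For a scalar of color $a$ and unit plus momentum, going into scalars of colors $b_i$ and momenta $x_i$, it is

$$
{\cal V}=g^2\sum_{i=1}^3c_iu_i,\qquad c_1=f^{ab_1d}f^{b_2b_3d},\qquad u_1=\frac{(1+x_1)(x_2-x_3)}{(1-x_1)^2}. \tag{2}
$$

The other terms follow cyclically. The Jacobi identity and a sum over the $b_i$ give

$$
c_1+c_2+c_3=0,\qquad c_i\cdot c_j=\tfrac12C_A^2(3\delta_{ij}-1). \tag{3}
$$

On a singlet pair with momentum fractions $(1\pm y)/2$, the vertex acts in the mass-squared operator as the scalar version of 't Hooft's kernel [9]:

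$$
(K\psi)(y)=\frac1{2\pi}\,{\rm fp}\!\int_{-1}^1\frac{dy'\;{\cal V}_t\,\psi(y')}{\sqrt{(1-y^2)(1-y'^2)}},\qquad 
{\cal V}_t=-\lambda\,\frac{4-(y+y')^2}{(y-y')^2}. \tag{4}
$$

To fix $m_0$, take a constant $\phi$. Each root then has a mass $\mu$, and $\sum_{\rm roots}\mu^2=\lambda\phi^2$. The one-loop potential of the full theory is [10]

$$
V=-\frac1{2\pi L^2}\sum_{\rm roots}\sum_{n\ge1}\frac{\cos nL\mu}{n^3}
={\rm const}+\sum_{\rm roots}\frac{\mu^2}{8\pi}\,(3-\ln\mu^2L^2)+O(\mu^4L^2). \tag{5}
$$

In the theory (1), each root contributes $m_0^2\mu^2/2\lambda+\frac12\int\frac{d^2k}{(2\pi)^2}\ln(k^2+\mu^2)$. Comparing derivatives with respect to $\mu^2$,

$$
m_0^2+\lambda I(\mu^2)=\frac\lambda{4\pi}(2-\ln\mu^2L^2),\qquad I(\mu^2)=\int\!\frac{d^2k}{(2\pi)^2}\frac1{k^2+\mu^2}. \tag{6}
$$

The one-loop self-energy has the vertex factor $(1+l)^2/(1-l)^2=1+4l/(1-l)^2$. With a propagator of mass $M$, it equals

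$$
\Sigma_1=\lambda I(M^2)+\frac\lambda{2\pi}\int_{|l-1|>\delta}\frac{{\rm sgn}(l)\,dl}{(1-l)^2}
=\lambda I(M^2)-\frac\lambda\pi+\frac\lambda{\pi\delta}. \tag{7}
$$

Its finite part is independent of momentum. We define $M^2=m_0^2+{\rm fp}\,\Sigma_1$, so that all insertions of $\Sigma_1$ cancel. This gives the gap equation (cf. [3]) and its solution,

$$
M^2=\frac\lambda{2\pi}\Big(\ln\frac1{ML}-1\Big),\qquad 
\alpha\equiv\frac\lambda{2\pi M^2}=\frac2{W\!\big(4\pi/(e^2C_A\epsilon^2)\big)}, \tag{8}
$$

where $W$ is Lambert's function. No other self-energy or vertex graph diverges in the ultraviolet. Higher loops therefore depend on $L$ only through $M$, and Eq. (8) sums all terms in $\ln\ln(1/\epsilon)$.

## 3 The string tension in the small $\epsilon$ regime

Place sources in the representations $R$ and $\bar R$ a large distance $\ell$ apart. Let $\rho^a$ be the color density of the scalars between them. In an overall singlet, the Coulomb energy has three parts:

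- the bare term $\frac12g^2C_R\ell$;
- the interaction of the scalars among themselves;
- the dipole coupling $\frac12g^2\Delta^a\int x\rho^a\,dx$, where $\Delta=T_R-T_{\bar R}$.

Terms of second order in $\Delta$ dress the gluon propagator with the vacuum polarization $\Pi$. Terms of third order have the color factor $f^{abc}\Delta^a\Delta^b\Delta^c$. This vanishes on the singlet, because $f^{abc}\Delta^b\Delta^c\propto(T_R+T_{\bar R})^a$. Terms of fourth order start at $g^8$. Hence

$$
\sigma_R=\frac{g^2C_R}{2\,[1+\Pi(0)]}+O(g^8/M^6). \tag{9}
$$

If $R$ can be screened, this is the tension of the metastable string.

A gluon creates a pair in the adjoint channel, where the Coulomb kernel is $K/2$. Since self-energy insertions cancel, through two loops we have

$$
\Pi(q^2)=\frac\lambda{8\pi}\Big\langle j\Big|\frac1{H_0+\frac12K-q^2}\Big|j\Big\rangle,\qquad 
H_0=\frac{4M^2}{1-y^2},\quad j=\frac{2y}{\sqrt{1-y^2}}. \tag{10}
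$$

The inner product uses the measure $dy/2$.

Let $\chi=H_0^{-1}j=y\sqrt{1-y^2}/2M^2$. Then $\langle j|\chi\rangle=1/3M^2$ and $\langle\chi|K|\chi\rangle=-\lambda J/4\pi M^4$. With $\bar y=(y+y')/2$ and $\zeta=(y-y')/2$, the integral $J$ is

$$
J=\frac12\int_{-1}^1\!d\bar y\,(1-\bar y^2)\;{\rm fp}\!\!\int_{|\zeta|<1-|\bar y|}\!\!d\zeta\,\frac{\bar y^2-\zeta^2}{\zeta^2}
=-2\int_0^1\!d\bar y\,(1-\bar y+2\bar y^3)=-2. \tag{11}
$$

Expanding (10) to first order in $K$,

$$
\Pi(0)=\frac\alpha{12}-\frac{\alpha^2}8+O(\alpha^3). \tag{12}
$$

At order $g^8$, non-abelian exponentiation allows only two color factors [11]. They are $C_RC_A^3$ and

$$
Q_R=\frac{d_R^{abcd}d_A^{abcd}}{\dim R},
$$

where $d_R^{abcd}$ is the symmetrized trace of four generators. The second comes from one scalar loop joined to the Wilson loop by four gluons, as it does for the static potential in four dimensions [12]. Its coefficient can be read from the effective action in a constant field ${\cal F}=gF_{12}$:

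$$
-\frac1{8\pi}\int_0^\infty\frac{dv}{v^2}\,e^{-M^2v}\,{\rm tr}_A\frac{v{\cal F}}{\sinh v{\cal F}}
={\rm const}+\frac{{\rm tr}_A{\cal F}^2}{48\pi M^2}-\frac{7\,{\rm tr}_A{\cal F}^4}{1440\pi M^6}+\dots \tag{13}
$$

Inside a large Wilson loop, ${\cal F}^a=ig^2T_R^a$. The quadratic term then reproduces the first term of (12). The quartic term adds $-7g^8Q_R/1440\pi M^6$ to the tension, up to ordering terms proportional to $C_R$. Altogether,

$$
\boxed{\;\sigma_R=\frac{g^2C_R}2\left[1-\frac\alpha{12}+\frac{19\alpha^2}{144}+\Big(b-\frac{7\pi^2Q_R}{90\,C_A^3C_R}\Big)\alpha^3+O(\alpha^4)\right]\;} \tag{14}
$$

We have not computed the three-loop constant $b$. It does not depend on $R$, so it cancels in ratios.

For $SU(N)$, let $l$ be the highest weight plus the Weyl vector. The Casimir eigenvalue $Q_R$ is a symmetric polynomial in $l$ with top part $\frac18\sum_{i<j}(l_i-l_j)^4$. It has no cubic part, since $Q_R=Q_{\bar R}$. The rest is a constant plus a multiple of $C_R$.

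In going from the trivial representation to the antisymmetric one of rank $k$, the sum $\sum_{i<j}(l_i-l_j)^4$ grows by

$$
\sum_{i=1}^k\big[(N-i+1)^4-(k-i+1)^4\big]=k(N-k)(N+1)\big[N(N+1)-k(N-k)\big].
$$

Since $C_k=k(N-k)(N+1)/2N$, it follows that

$$
\frac{Q_k}{C_k}-\frac{Q_1}{C_1}=-\frac N4(k-1)(N-k-1).
$$

Therefore

$$
\boxed{\;\frac{\sigma_k}{\sigma_1}=\frac{k(N-k)}{N-1}\left[1+\frac{7\pi^2}{360}\,\frac{(k-1)(N-k-1)}{N^2}\,\alpha^3+O(\alpha^4)\right]\;} \tag{15}
$$

For $1<k<N-1$, the $k$-strings on a narrow strip lie strictly above the Casimir law.

## 4 The spectrum of the small $\epsilon$ theory

The lightest glueballs are singlet pairs of scalars. Define $t$ by

$$
t^3=\pi\alpha=\frac{\lambda}{2M^2}.
$$

Their wave functions have width $y\sim t$, and their binding energies are of order $Mt^2$. A relative correction $\alpha^n$ then shifts a level by

- $Mt^{3n}$, if it corrects the scalar mass;
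- $Mt^{3n+2}$, if it corrects the Coulomb strength;
- $Mt^{3n+4}$, if it is a contact vertex of size $\lambda\alpha^n$.

Through $t^7$ we therefore need the two-loop mass and the one-loop kernel. Their off-shell dependence first enters at $t^8$, possibly with a logarithm.

We begin with the mass. The only remaining two-loop graph is the sunset. On shell, its energy denominator simplifies through $x_1x_2x_3(\sum_i x_i^{-1}-1)=\prod_i(1-x_i)$. Using (3) and cyclic symmetry,

$$
\Sigma_2=-\frac1{96\pi^2M^2}\int d\nu\,{\cal V}^2=-\frac{\alpha^2M^2}8\int d\nu\,(u_1^2-u_2u_3),\qquad 
d\nu=\frac{dx_1dx_2}{\prod_i(1-x_i)}. \tag{16}
$$

The integration is over $x_i>0$ with $\sum_i x_i=1$. Introduce

$$
r=\frac{1-x_1}{1+x_1},\qquad s=\frac{x_2-x_3}{1-x_1},\qquad w=rs.
$$

The region becomes $|w|<r<1$, and

$$
d\nu=\frac{dr\,dw}{r(1-w^2)},\qquad u_1=\frac w{r^2},\qquad u_2u_3=-1+\frac{8r^2(1+w^2-2r^2)}{(1-w^2)^2}. \tag{17}
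$$

The cutoffs $1-x_{2,3}>\delta$ bound $|w|$ away from 1, so $r$ is integrated first. The last term of $u_2u_3$ then drops out, because $\int_{|w|}^1r(1+w^2-2r^2)\,dr=0$. For $u_1^2$ we expand in $w^2$ and integrate over $r>\delta/(2-\delta)$. The results are

$$
\begin{aligned}
\int d\nu\,u_2u_3&=-\int d\nu=-\frac{\pi^2}4,\\
\int d\nu\,u_1^2&=\frac23\Big(\frac2\delta-2\Big)+\sum_{n\ge1}\frac2{(2n-1)(2n+3)}=\frac4{3\delta}-\frac23 .
\end{aligned} \tag{18}
$$

The pole of $\Sigma_2$ is thus $-\alpha^2M^2/6\delta$. This equals $-\alpha/12$ times the pole in (7), exactly as needed to cancel against the dressed Coulomb exchange. The finite part gives the constituent mass

$$
m^2=M^2\left[1+\Big(\frac1{12}-\frac{\pi^2}{32}\Big)\alpha^2+O(\alpha^3)\right]. \tag{19}
$$

We turn to the kernel. At order $\lambda^2$, its two-particle irreducible part consists of the $t$- and $u$-channel bubbles, which act equally on symmetric wave functions. Together they contain the vacuum polarization, the vertex corrections, the crossed box and two-gluon annihilation. For momentum transfer $q$,

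$$
\delta{\cal V}_t=-\frac1{16\pi}\int_{-1}^1ds\,\frac{{\cal V}_L\cdot{\cal V}_R}{M^2-\frac14(1-s^2)q^2}. \tag{20}
$$

The vertices ${\cal V}_L$ and ${\cal V}_R$ are given by (2), at $r$ and $r'$ respectively, where $r,r'=|y-y'|/(2\pm(y+y'))$. Both are of order $t$, and the tree vertex (4) is $-\lambda/rr'$.

For small $r$ we have $u_2+u_3=-8rs+O(r^3)$ and $u_3-u_2=2+O(r^2)$. Hence

$$
{\cal V}_L=g^2\big[c_1s\,(r^{-1}+4r)+c_3-c_2+O(r^2)\big].
$$

In ${\cal V}_R$ the two external colors are exchanged. This reverses the sign of $c_1$ and preserves $c_3-c_2$. By (3),

$$
{\cal V}_L\cdot{\cal V}_R=\lambda^2\Big[3-s^2\Big(\frac1{rr'}+8\Big)\Big],
$$

up to terms that vanish with $t$. To the same accuracy, $q^2/rr'=-4M^2$. Therefore

$$
\delta{\cal V}_t=\frac{\lambda\alpha}4\Big[\frac1{3rr'}+\frac83-3-\frac2{15}\Big]
=\lambda\alpha\Big[\frac1{12\,rr'}-\frac7{60}\Big]. \tag{21}
$$

The glueball mass ${\cal M}$ is thus an eigenvalue of

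$$
{\cal M}^2\psi(y)=\frac{4m^2\psi(y)}{1-y^2}+\frac{\lambda'}{2\pi}\,{\rm fp}\!\int_{-1}^1\frac{dy'\,\psi(y')}{\sqrt{(1-y^2)(1-y'^2)}}\left[\kappa-\frac{4-(y+y')^2}{(y-y')^2}\right], \tag{22}
$$

with $\lambda'=\lambda(1-\alpha/12)$ and $\kappa=-7\alpha/60$. We solve it for general $\kappa$, which will be needed in four dimensions.

Two points differ from [2]. Bose symmetry allows only even $\psi$. Also, the color factor of the pair is $C_A$, which for $SU(2)$ is 2 rather than $3/4$.

Put $\theta^3=\lambda'/2m^2$ and $y=\theta p$, and let $X$ be conjugate to $p$. The kernel $-1/\pi(p-p')^2$ is the operator $|X|$, and a unit kernel is $2\pi\delta(X)$. We also need the expansion

$$
\frac{4-(y+y')^2}{(y-y')^2\sqrt{(1-y^2)(1-y'^2)}}=\frac4{(y-y')^2}+1+y^2+yy'+y'^2+\dots
$$

On even states, $E={\cal M}^2/4m^2-1$ is then an eigenvalue of $\theta^2h_0+\theta^4h_1+\theta^6h_2+\dots$, where

$$
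h_0=p^2+|X|,\qquad h_1=p^4+\frac{\kappa-1}2\,\delta(X),\qquad h_2=p^6+\frac{\kappa-2}4\,\{p^2,\delta(X)\}. \tag{23}
$$

The eigenvalues of $h_0$ are the numbers $z$ with ${\rm Ai}'(-z)=0$. The eigenfunctions are $A={\rm Ai}(Y)/{\rm Ai}(-z)$, with $Y=|X|-z$. Integration by parts with Airy's equation gives

$$
\int_{-z}^\infty Y^nA^2\,dY=z,\quad-\frac{z^2}3,\quad\frac{z^3+1}5,\quad-\frac{z^4}7\qquad(n=0,1,2,3).
$$

All the integrals below reduce to these. The squared norm of $A$ on the whole line is $2z$.

With primes denoting $d/dY$,

$$
h_1A=Y^2A+2A'+\tfrac12(3+\kappa)\,\delta(X).
$$

For $X>0$, the first-order equation $(h_0-z)\psi_1=(E_1-h_1)A$ is solved by

$$
\psi_1=\Big(\frac{Y^2}5-E_1\Big)A'+\frac45YA .
$$

The delta function requires $\psi_1'(0^+)=(3+\kappa)/4$, which fixes

$$
E_1=\frac{z^2}5+\frac{5\kappa-1}{20z}. \tag{24}
$$

The next coefficient is the sum of $\langle A|h_2|A\rangle/2z$ and $\langle A|h_1-E_1|\psi_1\rangle/2z$:

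$$
\begin{aligned}
E_2&=\Big[1+\frac{z^3}7+\frac{\kappa-2}4\Big]-\Big[\frac{z^3}{10}+\frac{zE_1}5+\frac{E_1^2}{2z}+\frac{3+\kappa}5\Big]\\
&=-\frac{3z^3}{175}-\frac2{25}-\frac\kappa{20}-\frac{(5\kappa-1)^2}{800z^3}.
\end{aligned} \tag{25}
$$

As a check, remove the delta functions from (23). The same steps give $E_1=z^2/5+1/5z$ and $E_2=-3z^3/175+3/25-1/50z^3$. These are the known even levels of 't Hooft's model [5].

The expansion in $\theta^2$ misses the region $|y|\sim1$, where $\psi$ has a power tail. By the method of regions [13], its leading contribution is second-order perturbation theory with $y'=0$ in the kernel and $E=0$ in the denominator, taken as a finite part. Only odd powers of the separation scale occur, so this finite part is unambiguous. For $\int\psi^2dy=1$ one has $|\int\psi\,dy|^2=\pi\theta/z$ at leading order, and

$$
\delta E=-\frac{\theta^7}{\pi z}\,{\rm fp}\!\int_{-1}^1\frac{dy}{y^6}\Big(1-\frac{1+\kappa}4y^2\Big)^2=\frac{23-10\kappa+15\kappa^2}{120\pi z}\,\theta^7 . \tag{26}
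$$

Expanding ${\cal M}=2m\sqrt{1+E}$ gives

$$
\begin{aligned}
\frac{\cal M}m={}&2+z\theta^2+\frac{5\kappa-1-z^3}{20z}\,\theta^4
+\Big[\frac{11z^3}{1400}-\frac{11+35\kappa}{200}-\frac{(5\kappa-1)^2}{800z^3}\Big]\theta^6\\
&+\frac{23-10\kappa+15\kappa^2}{120\pi z}\,\theta^7+\dots
\end{aligned} \tag{27}
$$

We now insert (19), $\theta^3=t^3(1-t^3/12\pi+\dots)$ and $\kappa=-7t^3/60\pi$. For each fixed level, the glueball mass on the strip is

$$
\boxed{\;\begin{aligned}
\frac{\cal M}M={}&2+zt^2-\frac{z^3+1}{20z}\,t^4-\frac z{18\pi}\,t^5\\
&+\Big[\frac{11z^3}{1400}-\frac{69}{800}-\frac1{800z^3}+\frac1{12\pi^2}\Big]t^6
+\frac{4z^3+121}{720\pi z}\,t^7+O(t^8\ln t)
\end{aligned}\;} \tag{28}
$$

Here $M$ and $t^3=\pi\alpha$ are fixed by (8), so there is no free parameter. The lightest state has $z=1.01879$, and

$$
{\cal M}/M=2+1.0188\,t^2-0.1010\,t^4-0.0180\,t^5-0.0707\,t^6+0.0543\,t^7+\dots
$$

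Pair creation contributes to each of the last three terms, so they cannot be obtained from the ladder equation alone.

## 5 Conclusions

Equations (14), (15) and (28) describe how the strip approaches its two dimensional limit. The leading logarithmic spectrum has a relative error of order $\ln\ln(1/\epsilon)/\ln(1/\epsilon)$. Equation (28) reduces this to $[\ln(1/\epsilon)]^{-8/3}$, up to a double logarithm.

The approach is slow: $t<1$ requires $C_A\epsilon^2\lesssim5\times10^{-4}$. The strips simulated in [4] are much wider and do not test these series. A simulation of the two dimensional theory (1), where $\alpha$ can be chosen freely, could do so.

We finish with four dimensions, which [2] treats qualitatively. Take a periodic torus with period lattice $\Lambda$, area ${\cal A}$ and modulus $\tau$, and no topological term. Now $g^2=g_4^2/{\cal A}$, and the neglected corrections are of order $g_4^2$ at the scale of the torus, up to logarithms. There are two scalars, with potential $\frac12g^2(f^{abc}\phi_1^b\phi_2^c)^2$.

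For commuting backgrounds $\mu$ is a two-vector, and each root contributes the one-loop potential (see [14])

$$
V(\mu)=-\frac{\cal A}{\pi^2}\sum_{n\in\Lambda\setminus0}\frac{\cos n\cdot\mu}{|n|^4}. \tag{29}
$$

Its Laplacian is a Green function on the dual torus. Kronecker's limit formula [15] gives

$$
\nabla^2V=-\frac2\pi\ln(|\mu|L_0)+o(1),\qquad L_0^2={\cal A}\,{\rm Im}\,\tau\,|\eta(\tau)|^4,
$$

where $\eta$ is Dedekind's function. The traceless part of the Hessian, averaged over the direction of $\mu$, tends to the radially summed series

$$
B_{ij}=\frac{\cal A}{\pi^2}\sum_{n\in\Lambda\setminus0}\frac{n_in_j-\frac12\delta_{ij}|n|^2}{|n|^4}.
$$

This is the Eisenstein series of weight two [15]. Its eigenvalues are $\pm\frac16{\rm Im}\,\tau\,|\hat E_2|$, where $\hat E_2=E_2(\tau)-3/(\pi\,{\rm Im}\,\tau)$. Hence

$$
V={\rm const}+\frac{\mu^2}{4\pi}(2-\ln\mu^2L_0^2)+\tfrac12B_{ij}\mu_i\mu_j+O(\mu^4). \tag{30}
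$$

In the reduced theory each root has two modes of mass $|\mu|$. The matching condition (6) becomes

$$
m^2_{0,ij}+2\lambda I(\mu^2)\,\delta_{ij}=\frac\lambda{2\pi}(1-\ln\mu^2L_0^2)\,\delta_{ij}+\lambda B_{ij}.
$$

Each scalar has the self-energy (7), plus a tadpole $\lambda I$ from the other scalar. The two masses therefore satisfy

$$
\boxed{\;M_\pm^2=\frac\lambda{2\pi}\Big[\ln\frac1{M_+M_-L_0^2}-1\Big]\pm\frac\lambda6\,{\rm Im}\,\tau\,|\hat E_2(\tau)|\;} \tag{31}
$$

As a check, take a long torus with short side $L$. The terms linear in ${\rm Im}\,\tau$ cancel in $M_-^2$. In $M_+^2$ they add up to $g_4^2C_A/3L^2$, the known squared Debye mass.

Put $\alpha_\pm=\lambda/2\pi M_\pm^2$. The quartic potential does not contribute to (10) at two loops, because $j$ is odd. The tension is therefore given by (9), with

$$
\Pi(0)=\sum_\pm\Big(\frac{\alpha_\pm}{12}-\frac{\alpha_\pm^2}8\Big).
$$

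Equation (15) holds with $\alpha^3$ replaced by $\alpha_+^3+\alpha_-^3$. Since $\alpha_\pm\simeq1/\ln(1/g_4^2)$, the limit is approached only as the inverse of a double logarithm of the size of the torus.

For square and hexagonal tori, $\hat E_2=0$. The mass splitting proposed in [2] for the square torus is thus absent, and the reduced theory has an $O(2)$ symmetry.

In this case let $\gamma_1=\delta_{ij_1}\delta_{j_2j_3}$, with cyclic permutations, be the flavor tensors of the vertex (2). Then $u_1$ is replaced by $u_1\gamma_1+\gamma_2-\gamma_3$, where $\gamma_i\cdot\gamma_j=1+\delta_{ij}$. The integrand in (16) becomes $2u_1^2-u_2u_3+3$. Equations (18) and (12) give

$$
m^2=M^2\Big[1+\Big(\frac16-\frac{\pi^2}8\Big)\alpha^2\Big],\qquad\lambda'=\lambda\Big(1-\frac\alpha6\Big). \tag{32}
$$

On a color singlet pair, the quartic vertex is $\lambda(2\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$. It corresponds to $\kappa=1$ for the $O(2)$ singlet and $\kappa=-1$ for the doublet. With these values and (32), Eq. (27) gives the even levels through order $\theta^6$. The doublet is the lightest glueball, and it lies below the singlet by $Mt^4/2z$ at leading order.
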